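# A cancellation-free antipode for all characters of pattern groups, and the sharp threshold q = 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliniaeifard and Thiem expressed the antipode coefficients of the normal lattice supercharacters of pattern groups over $\mathbb F_q$ as alternating sums, and showed that these sums are nonzero for sufficiently large $q$. For every $q\ge4$ we give a cancellation-free formula for the antipode of every character of every pattern group. We determine exactly which coefficients are nonzero, both for their supercharacters and for the finer ones of Andrews, André–Yan and Diaconis–Isaacs. For their supercharacters we also give an explicit formula showing that each coefficient is, up to a known sign, a polynomial in $q-4$ with nonnegative integer coefficients. The constant $4$ is optimal in all three results.

## 1. Introduction

### 1.1 Setting

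Fix a prime power $q$ and a set $I$ with $n\ge2$ elements. An *arc* of a partial order $R$ on $I$ is a pair $(i,j)$ with $i<_Rj$. The *pattern group* $U_R$ consists of the $I\times I$ matrices $1+x$ over $\mathbb F_q$ with $x$ supported on the arcs. If $R$ is a chain, this is the unitriangular group.

The class functions of pattern groups form a connected Hopf monoid, with inflation as product and restriction as coproduct [ABT, An, AT]. For a set composition $F=(F_1,\dots,F_r)$ of $I$, put $\ell(F)=r$. Let $R_F$ be the ordinal sum of $R|_{F_1},\dots,R|_{F_r}$, and let $L_F=\prod_i U_{R|_{F_i}}$. Then $L_F$ is a subgroup of $U_R$, and is both a subgroup and a quotient of $U_{R_F}$. Takeuchi's formula for the antipode of a class function $\chi$ of $U_R$ is

$$S(\chi)=\sum_F(-1)^{\ell(F)}\operatorname{Inf}_{L_F}^{U_{R_F}}\operatorname{Res}^{U_R}_{L_F}\chi. \tag{1}$$

For a poset $P$ on $I$ and $\psi\in\operatorname{Irr}(U_P)$, write $[\psi]S(\chi)$ for the coefficient of $\psi$ in $S(\chi)$.

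We recall two supercharacter theories. Fix a nontrivial additive character $\theta$ of $\mathbb F_q$.

**The normal lattice theory** [AT]. Order the arcs by nesting: $(j,k)\preceq(i,l)$ if $i\le_Rj<_Rk\le_Rl$. For an antichain $\lambda$ of arcs, let $D_\lambda$ be the down-set it generates. Put $\xi_e(g)=\sum_{c\in\mathbb F_q^\times}\theta(cg_e)$ for each arc $e$. The character formula [AT, Proposition 3.3] can be written as

$$\chi^\lambda=\prod_{e\in\lambda}\xi_e\prod_{e\in D_\lambda\setminus\lambda}(1+\xi_e). \tag{2}$$

By definition, the irreducible constituents of $\chi^\lambda$ are those $\psi$ for which $\{g: g_e=0\text{ for all }e\in D_\lambda\}$ is the largest normal pattern subgroup in $\ker\psi$.

**The Diaconis–Isaacs theory** [DI]. Its superclasses are the sets $1+U_R(g-1)U_R$. Its supercharacters are positive multiples of the functions

$$\tau_\eta(g)=\mathbb E_{a,b\in U_R}\,\theta\big(\langle\eta,a(g-1)b\rangle\big),\qquad \langle\eta,x\rangle=\sum_{i,j}\eta_{ij}x_{ij}, \tag{3}$$

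where $\eta$ is a matrix supported on the arcs and $a,b$ are independent and uniform. For chains this is the André–Yan theory.

Call a supercharacter theory *intermediate* if it refines the first theory and coarsens the second. Examples are these two theories, Andrews' nonnesting theory [An], and the integer-valued theory of unitriangular groups used in [BBT].

### 1.2 Previous results

Aliniaeifard and Thiem computed the coproduct of $\chi^\lambda$ and deduced a formula for $S(\chi^\lambda)$ [AT, Theorems 4.6 and 4.9]. Each coefficient in that formula is an alternating sum over factorizations of a poset. They showed that the sum vanishes in the presence of a "neutral cut". The remaining nonempty sums are nonzero as polynomials in $q$, hence nonzero for sufficiently large $q$. They also observed a zero at $q=2$.

For unitriangular groups, Baker-Jarvis, Bergeron and Thiem [BBT] found cancellation-free antipode formulas in the superclass and power-sum bases. In the supercharacter basis they obtained partial results, including a formula for one family of supercharacters. The general formulas of Benedetti and Bergeron [BB] concern linearized bases, which the character bases are not.

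To my knowledge, these are the best previous results on the antipode in a character basis of these Hopf monoids.

### 1.3 New results

Write $A<_PB$ if every element of $A$ is below every element of $B$. In that case let

$$X(A,B)=\{1+x: x\text{ is supported on }A\times B\}\le U_P.$$

A *cut* of $\psi\in\operatorname{Irr}(U_P)$ is a nonempty proper subset $A\subset I$ with $A<_PI\setminus A$ and $X(A,I\setminus A)\subseteq\ker\psi$. Any two cuts are nested. So the cuts are the proper initial unions $F_1\cup\dots\cup F_i$ of a unique set composition $F(\psi)$. Put $\ell(\psi)=\ell(F(\psi))$.

If $F=F(\psi)$ and $P=R_F$, then $\psi$ is inflated from the irreducible character $\hat\psi=\psi|_{L_F}$.

An *ascent* of a set composition $F$ is an index $i$ with $F_i<_RF_{i+1}$. Let $\operatorname{Asc}F$ be the set of ascents. For $i\in\operatorname{Asc}F$, the subgroup $X_i=X(F_i,F_{i+1})$ of $U_R$ is normalized by $L_F$. Hence each complex $U_R$-module $V$ gives an $L_F$-module

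$$V\langle F\rangle=V\Big/\sum_{i\in\operatorname{Asc}F}V^{X_i}.$$

We identify modules with their characters inside inner products.

**Theorem A (all characters).** *Suppose $q\ge4$, or more generally $q>4\cos^2(\pi/n)$. If a $U_R$-module $V$ has character $\chi$, then*

$$S(\chi)=\sum_F(-1)^{\ell(F)}\sum_{\substack{\psi\in\operatorname{Irr}(U_{R_F})\\ F(\psi)=F}}\big\langle V\langle F\rangle,\hat\psi\big\rangle_{L_F}\;\psi .$$

*Each irreducible character occurs at most once in this sum. In particular,*

$$(-1)^{\ell(\psi)}[\psi]S(\chi)\ge0\quad\text{for every irreducible }\psi. \tag{4}$$

Now let $\chi$ be a supercharacter of an intermediate theory. All its constituents belong to a single $\chi^\lambda$, and we put $D(\chi)=D_\lambda$. Following [AT], call an ascent $i$ of $F$ *neutral* for $\chi$ if $D(\chi)\cap(F_i\times F_{i+1})=\emptyset$.

**Theorem B (exact support).** *Let $q\ge4$, and let $\chi$ be a supercharacter of an intermediate theory of $U_R$. Let $\psi\in\operatorname{Irr}(U_P)$ and $F=F(\psi)$. Then $[\psi]S(\chi)\ne0$ if and only if*

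1. *$P=R_F$ and $M:=\langle\chi|_{L_F},\hat\psi\rangle$ is nonzero, and*
2. *no ascent of $F$ is neutral for $\chi$.*

*In that case, with $\kappa=1-4/q+2/q^2\ge1/8$,*

$$\kappa^{|\operatorname{Asc}F|}M\le(-1)^{\ell(\psi)}[\psi]S(\chi)\le M. \tag{5}$$

These theorems also describe expansions in supercharacters. Each subgroup $X(A,I\setminus A)$ above is a normal pattern subgroup. So all constituents $\psi$ of a supercharacter $\phi$ of an intermediate theory have the same cuts, and we may write $F(\phi)$ and $\ell(\phi)$. The coefficient of $\phi$ in a supercharacter expansion of $S(\chi)$ is $[\psi]S(\chi)/\langle\phi,\psi\rangle$.

In particular, for $q\ge4$ we obtain the sign of every antipode coefficient in the supercharacter basis studied in [BBT]. Its nonvanishing is reduced to that of a restriction coefficient, for which Lewis and Thiem [LT] gave a criterion in terms of bipartite matchings.

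For the normal lattice theory everything can be made explicit. Let $\lambda$ and $\nu$ be antichains of arcs of $R$ and $P$ respectively, and let $c_{\lambda\nu}(q)$ be the coefficient of $\chi^\nu$ in $S(\chi^\lambda)$. The cuts of $\chi^\nu$ are the nonempty proper sets $A<_PI\setminus A$ that no arc of $\nu$ leaves. Put $F=F(\chi^\nu)=(F_1,\dots,F_r)$. Call $(P,\nu)$ *admissible* if

- **(a)** $P=R_F$;
- **(b)** $\nu\subseteq D_\lambda$, and every arc of $\lambda$ lying inside a block of $F$ belongs to $\nu$;
- **(c)** no ascent of $F$ is neutral for $\chi^\lambda$.

For $0\le j<k\le r$, let $d_{jk}$ count the arcs of $D_\lambda\setminus\lambda$ that join two different blocks among $F_{j+1},\dots,F_k$. Set $w_{jk}=q^{-d_{jk}}$ if $j+1,\dots,k-1$ are all ascents and no arc of $\lambda$ joins two different blocks among these. Otherwise set $w_{jk}=0$. Also set $w_{kk}=1$, and $w_{jk}=0$ for $j>k$. Note that $w_{k-1,k}=1$.

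For $j<k$, define

$$\beta_{jk}=(1-4z_2)+\sum_{h=3,5,7,\dots}2^h(z_h-2z_{h+1}),\qquad z_h=\begin{cases}w_{k-h,k}&h\le k-j,\\0&h>k-j.\end{cases} \tag{6}$$

**Theorem C (explicit formula).** *If $(P,\nu)$ is not admissible, then $c_{\lambda\nu}(q)=0$ for all $q$. If it is admissible, then for all $q$*

$$c_{\lambda\nu}(q)=(-1)^r(q-1)^{|\lambda\setminus\nu|}\,q^{d_{0r}}\,\Phi,$$

*where*

$$\Phi=\det(w_{i-1,j})_{1\le i,j\le r}=2^{-r}\sum_{s\ge0}\ \sum_{0=j_0<j_1<\dots<j_s\le r}\beta_{j_0j_1}\cdots\beta_{j_{s-1}j_s}. \tag{7}$$

*For real $q\ge4$, every bracket in (6) is nonnegative and $\Phi\ge(r+1)/2^r$. Moreover, $(-1)^rc_{\lambda\nu}(q)$ is a polynomial in $q-4$ with nonnegative integer coefficients and positive constant term.*

**Theorem D (sharpness).** *The following hold already for chains.*

1. *If $q\le4\cos^2(\pi/n)$, then (4) fails for some irreducible $\chi$, and for some supercharacter of every intermediate theory.*
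2. *For $q=2$ and for $q=3$, the criterion of Theorem B fails in every intermediate theory of a suitable chain.*
3. *The real roots of the nonzero polynomials $c_{\lambda\nu}$ include a dense subset of $[0,4]$. The bound $\Phi\ge(r+1)/2^r$ is attained at $q=4$ for every $r\ge3$.*

Thus the "sufficiently large $q$" of [AT] can be replaced by $q\ge4$ for all posets at once, and by no smaller bound. For $q=2,3$ the determinant in (7) still computes every coefficient, but we do not classify its zeros.

**Sources of the methods.** Section 3 uses angles between fixed subspaces, a tool from the study of property (T) and cohomology vanishing. Lemma 3.1 is a case of an estimate of Ershov and Jaikin-Zapirain [EJ]. Lemma 3.2 and Proposition 3.3 adapt ideas of Dymara and Januszkiewicz [DJ], Kassabov [K], and Grinbaum-Reizis and Oppenheim [GO]. We prove everything we need from this circle of ideas. Section 4 is modelled on Jones's use of Markov traces [J].

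## 2. Grouping Takeuchi's formula

Fix a $U_R$-module $V$ with character $\chi$ and an invariant Hermitian inner product. For $J\subseteq\operatorname{Asc}F$, let $F^J$ be obtained from $F$ by merging $F_i$ with $F_{i+1}$ for every $i\in J$. Put

$$V_i=V^{X_i},\qquad V_J=\bigcap_{i\in J}V_i,\qquad V_\emptyset=V.$$

Suppose $A<_RB<_RC$ are nonempty, $x$ is supported on $A\times B$, and $y$ is supported on $B\times C$. Then

$$(1+x)(1+y)=(1+xy)(1+y)(1+x). \tag{8}$$

The products $xy$ additively generate all matrices supported on $A\times C$. Hence $[X(A,B),X(B,C)]=X(A,C)$.

**Lemma 2.1.** *Let $\psi\in\operatorname{Irr}(U_P)$ and $F=F(\psi)$. If $P\ne R_F$, then $[\psi]S(\chi)=0$. If $P=R_F$, then*

$$[\psi]S(\chi)=(-1)^{\ell(F)}\sum_{J\subseteq\operatorname{Asc}F}(-1)^{|J|}\langle V_J,\hat\psi\rangle_{L_F}. \tag{9}$$

*Proof.* The term of (1) indexed by $G$ can contain $\psi$ only if $R_G=P$ and $\psi$ is trivial on the kernel of $U_P\to L_G$. That kernel is generated by the groups $X(A,I\setminus A)$, where $A$ runs over the proper initial unions of $G$. So $G$ must be obtained by merging consecutive blocks of $F$.

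For such a $G$, the equality $R_G=P$ says that $R$ and $P$ agree on every block of $G$. Equivalently, $R_F=P$ and $G=F^J$ for some $J\subseteq\operatorname{Asc}F$.

In that case $L_G=K_J\rtimes L_F$, where $K_J$ is generated by the groups $X(F_i,F_j)$ with $i<j$ and $F_i,F_j$ in the same block of $G$. By (8), $K_J$ is generated by the $X_i$ with $i\in J$. As a character of $L_G$, $\psi$ is the inflation of $\hat\psi$. Its multiplicity in $V$ is therefore the multiplicity of $\hat\psi$ in $V^{K_J}=V_J$. Finally, $\ell(G)=\ell(F)-|J|$. ∎

## 3. Proof of Theorem A

Inclusion–exclusion fails for general families of subspaces. We show that it holds for the $V_i$. Let $p_i$ and $p_{ij}$ be the orthogonal projections onto $V_i$ and $V_i\cap V_j$. Thus $p_i$ is the average of the elements of $X_i$.

**Lemma 3.1.** *Let $i,j\in\operatorname{Asc}F$. If $|i-j|\ge2$, then $p_jp_i=p_{ij}$. If $|i-j|=1$, then $\|p_jp_i-p_{ij}\|\le q^{-1/2}$.*

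*Proof.* If $|i-j|\ge2$, then $X_i$ and $X_j$ commute, which gives the first claim.

For the second, taking adjoints allows us to assume $j=i+1$. The abelian group $Z=X(F_i,F_{i+2})$ centralizes $X_i$ and $X_j$. So we may work in one eigenspace of $Z$, with character $\zeta$. If $\zeta$ is trivial, then the actions of $X_i$ and $X_j$ commute, and $p_jp_i=p_{ij}$.

Suppose $\zeta$ is nontrivial. Then $p_{ij}=0$, since $Z\subseteq\langle X_i,X_j\rangle$. Multiplying (8) by $p_i$ on both sides gives

$$p_i(1+y)p_i=\zeta(1+xy)\,p_i(1+y)p_i\qquad(1+x\in X_i,\ 1+y\in X_j).$$

Hence $p_i(1+y)p_i=0$ unless $\zeta(1+xy)=1$ for all $x$. The $y$ with this last property form an $\mathbb F_q$-subspace, because $x(cy)=(cx)y$. The subspace is proper, because the elements $1+xy$ generate $Z$. Averaging over $y$ now gives $\|p_jp_i\|^2=\|p_ip_jp_i\|\le1/q$. ∎

**Lemma 3.2.** *Let $T\subseteq\operatorname{Asc}F$ be nonempty, $m=\max T$ and $T'=T\setminus\{m\}$.*

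*(a) If $q>4\cos^2(\pi/n)$, then $V_m\cap\sum_{i\in T'}V_i=\sum_{i\in T'}(V_m\cap V_i)$.*

*(b) If $q\ge4$, and $w\in\sum_{i\in T}V_i$ is orthogonal to $V_i$ for all $i\in T'$, then $\|p_mw\|^2\ge\frac12\|w\|^2$.*

*Proof.* Let $\sigma:\bigoplus_{i\in T}V_i\to V$ be the summation map on the external orthogonal direct sum. Let $\mathcal E\subseteq\ker\sigma$ be spanned by the tuples with entry $u$ in position $i$, entry $-u$ in position $j$, and zeros elsewhere, where $i\ne j$ and $u\in V_i\cap V_j$.

If $v=(v_i)$ is orthogonal to $\mathcal E$, then $p_{ij}v_i=p_{ij}v_j$ for all $i\ne j$. Therefore

$$\langle v_i,v_j\rangle=\langle(p_jp_i-p_{ij})v_i,v_j\rangle+\|p_{ij}v_i\|^2.$$

Put $a_i=\|v_i\|$ for $i\in T$, and $a_i=0$ otherwise. Lemma 3.1 gives

$$\|\sigma v\|^2\ge Q(a):=\sum_{i=1}^ma_i^2-\frac2{\sqrt q}\sum_{i=1}^{m-1}a_ia_{i+1}\qquad(v\perp\mathcal E). \tag{10}$$

(a) The largest adjacency eigenvalue of a path on $m$ vertices is $2\cos(\pi/(m+1))$, and $m+1\le n$. So $Q$ is positive definite, and (10) gives $\ker\sigma=\mathcal E$.

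Every element of $V_m\cap\sum_{i\in T'}V_i$ is the $m$th entry of an element of $\ker\sigma$. The $m$th entry of an element of $\mathcal E$ lies in $\sum_{i\in T'}(V_m\cap V_i)$. This proves one inclusion, and the other is clear.

(b) Write $w=\sigma v$ with $v\perp\mathcal E$. Since $q\ge4$, (10) gives

$$\|w\|^2\ge\tfrac12\Big(a_1^2+a_m^2+\sum_{i<m}(a_i-a_{i+1})^2\Big)\ge\tfrac12\|v_m\|^2.$$

By the orthogonality assumption,

$$\|w\|^2=\langle w,v_m\rangle=\langle p_mw,v_m\rangle\le\sqrt2\,\|p_mw\|\,\|w\|.\qquad∎$$

Write $[W]$ for the character of a module $W$.

**Proposition 3.3.** *Suppose $q>4\cos^2(\pi/n)$. For every $F$ and every $T\subseteq\operatorname{Asc}F$, we have the identity of characters of $L_F$*

$$\Big[V\Big/\sum_{i\in T}V_i\Big]=\sum_{J\subseteq T}(-1)^{|J|}[V_J].$$

*Proof.* We induct on $|T|$, for all $F$ simultaneously. The case $T=\emptyset$ is trivial. Otherwise, with $m$ and $T'$ as above, Lemma 3.2(a) gives

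$$\Big[V\Big/\sum_{i\in T}V_i\Big]=\Big[V\Big/\sum_{i\in T'}V_i\Big]-\Big[V_m\Big/\sum_{i\in T'}(V_m\cap V_i)\Big]. \tag{11}$$

By induction, the first term on the right is $\sum_{J\subseteq T'}(-1)^{|J|}[V_J]$.

For the second term, put $F'=F^{\{m\}}$. Then $T'\subseteq\operatorname{Asc}F'$ and $L_{F'}=X_m\rtimes L_F$. Let $X_i'$ and $V_i'$ be the groups and fixed spaces attached to $F'$. For $i\in T'$ with $i<m-1$ we have $X'_i=X_i$. If $m-1\in T'$, then $X'_{m-1}=X_{m-1}[X_{m-1},X_m]$. Hence

$$V_i'\cap V_m=V_i\cap V_m\qquad(i\in T').$$

Apply the induction hypothesis to $(F',T')$ and take $X_m$-invariants. Taking invariants is an exact functor from $L_{F'}$-modules to $L_F$-modules, so it respects quotients, sums and intersections of submodules. We obtain

$$\Big[V_m\Big/\sum_{i\in T'}(V_m\cap V_i)\Big]=\sum_{J\subseteq T'}(-1)^{|J|}[V_{J\cup\{m\}}].$$

Substituting into (11) completes the induction. ∎

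Theorem A follows from Lemma 2.1 and Proposition 3.3 with $T=\operatorname{Asc}F$. ∎

## 4. Proof of Theorem B

Let $D(\eta)$ be the down-set of arcs generated by the support of $\eta$. Expanding (2) gives

$$\chi^\lambda(g)=\sum_{D(\eta)=D_\lambda}\theta(\langle\eta,g-1\rangle).$$

The left side is constant on Diaconis–Isaacs superclasses. Averaging over them yields $\chi^\lambda=\sum_{D(\eta)=D_\lambda}\tau_\eta$. Consequently, a supercharacter $\chi$ of an intermediate theory is a positive linear combination of functions $\tau_\eta$ with $D(\eta)=D(\chi)$.

We need two properties of $\tau_\eta$. Let $E_{st}$ denote a matrix unit. For an arc $(s,t)$, let $\pi_{st}\in\mathbb C[U_R]$ be the average of the subgroup $\{1+cE_{st}:c\in\mathbb F_q\}$. Extend $\tau_\eta$ linearly to the group algebra, and put $\gamma=(2q-1)/q^2$.

**Lemma 4.1.** *Let $(s,t)$ be an arc of $R$.*

*(a) If $(s,t)\notin D(\eta)$, then $\tau_\eta(\pi_{st})=1$. If $(s,t)\in D(\eta)$, then $\tau_\eta(\pi_{st})\le\gamma$.*

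*(b) Let $G$ be a set composition such that $s$ is $R$-maximal in its block and $t$ is $R$-minimal in its block. Then*

$$\tau_\eta(f\pi_{st})=\tau_\eta(f)\,\tau_\eta(\pi_{st})\qquad\text{for all }f\in\mathbb C[L_G].$$

*Proof.* In (3), let $u_i$ be column $i$ of $a$, and let $v_j$ be the transpose of row $j$ of $b$. These $2n$ random vectors are independent. In terms of the standard basis $(\mathbf e_k)$, they are uniform on the affine spaces

$$u_i\in\mathbf e_i+\operatorname{span}\{\mathbf e_k:k<_Ri\},\qquad v_j\in\mathbf e_j+\operatorname{span}\{\mathbf e_k:k>_Rj\}.$$

Also $\langle\eta,aE_{ij}b\rangle=u_i^{\mathsf T}\eta v_j$.

(a) Averaging over $c$ gives $\tau_\eta(\pi_{st})=\Pr(u_s^{\mathsf T}\eta v_t=0)$. If $(s,t)\notin D(\eta)$, then $u_s^{\mathsf T}\eta v_t$ is identically zero.

Otherwise choose $i\le_Rs$ and $l\ge_Rt$ with $\eta_{il}\ne0$. Then $(\eta v_t)_i$ is an affine function of $v_t$ that is not identically zero. So it is nonzero with probability at least $1-1/q$. When it is nonzero, $u_s^{\mathsf T}\eta v_t$ is an affine function of $u_s$ that is not identically zero. Hence $\tau_\eta(\pi_{st})\le1-(1-1/q)^2=\gamma$.

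(b) For $h\in L_G$ and $g=h(1+cE_{st})$, we have

$$\langle\eta,a(g-1)b\rangle=\sum_{i<_Rj}h_{ij}\,u_i^{\mathsf T}\eta v_j+c\Big(u_s+\sum_{i<_Rs}h_{is}u_i\Big)^{\mathsf T}\eta v_t.$$

By the hypothesis on $G$, the first sum involves neither $u_s$ nor $v_t$. Condition on all the other vectors. The first sum is then constant, and the pair $\big(u_s+\sum_{i<_Rs}h_{is}u_i,\ v_t\big)$ has the same distribution as $(u_s,v_t)$. Therefore $\tau_\eta(g)=\tau_\eta(h)\,\tau_\eta(1+cE_{st})$. Average over $c$ and extend linearly in $h$. ∎

**Necessity of conditions 1 and 2.** This part holds for every $q$. If condition 1 fails, the coefficient is zero by Lemma 2.1. If an ascent $i$ is neutral, Lemma 4.1(a) shows that $X_i$ acts trivially on $V$. The terms $J$ and $J\cup\{i\}$ of (9), for $i\notin J$, then cancel.

**Sufficiency and the bounds.** Assume $q\ge4$, $P=R_F$, and that no ascent is neutral. It suffices to prove (5), allowing $M=0$. These inequalities are linear in $\chi$. So we may assume that $\chi=\chi(1)\tau_\eta$ is a single Diaconis–Isaacs supercharacter, afforded by $V$.

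List the ascents as $i_1<\dots<i_d$. Let $W_0$ be the $\hat\psi$-isotypic component of $V|_{L_F}$, and put

$$W_k=W_0\cap(V_{i_1}+\dots+V_{i_k})^\perp.$$

Then $\dim W_0=M\hat\psi(1)$, and Theorem A gives

$$\dim W_d=\hat\psi(1)\cdot(-1)^{\ell(\psi)}[\psi]S(\chi).$$

The upper bound in (5) follows. For the lower bound we prove $\dim W_k\ge\kappa\dim W_{k-1}$.

Put $m=i_k$, and let $f$ be the orthogonal projection onto $W_{k-1}$. We estimate $\operatorname{tr}(fp_m)$ from both sides.

*Lower estimate.* The space $\Sigma=V_{i_1}+\dots+V_{i_k}$ is an $L_F$-submodule, so $W_0$ is the orthogonal direct sum of $W_0\cap\Sigma$ and $W_k$. Thus every $w\in W_{k-1}\cap W_k^\perp$ lies in $\Sigma$, and Lemma 3.2(b) applies to it. Summing $\|p_mw\|^2$ over an orthonormal basis of this space gives

$$\operatorname{tr}(fp_m)\ge\tfrac12(\dim W_{k-1}-\dim W_k). \tag{12}$$

*Upper estimate.* Let $G=F^{\{i_1,\dots,i_{k-1}\}}$, and let $\varepsilon\in\mathbb C[L_F]$ be the central idempotent of $\hat\psi$. Then $W_{k-1}$ is the kernel of the positive semidefinite operator

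$$(1-\varepsilon)+p_{i_1}+\dots+p_{i_{k-1}}.$$

So $f$ is a polynomial in this operator, and is therefore the action of an element of $\mathbb C[L_G]$.

Since $m$ is not neutral, $D(\eta)$ contains an arc $(s,t)\in F_m\times F_{m+1}$. Since $D(\eta)$ is a down-set, we may take $s$ maximal in $F_m$ and $t$ minimal in $F_{m+1}$. In $G$, the block $F_m$ has been merged only with blocks below it, and $F_{m+1}$ has not been merged. So Lemma 4.1(b) applies.

We also have $p_m\le\pi_{st}$ as projections on $V$, because $1+cE_{st}\in X_m$. Hence

$$\operatorname{tr}(fp_m)\le\operatorname{tr}(f\pi_{st})=\operatorname{tr}(f)\,\tau_\eta(\pi_{st})\le\gamma\dim W_{k-1}. \tag{13}$$

Together, (12) and (13) give $\dim W_k\ge(1-2\gamma)\dim W_{k-1}=\kappa\dim W_{k-1}$. Since $\gamma\le7/16$ for $q\ge4$, we have $\kappa\ge1/8$. ∎

## 5. Proof of Theorem C

**The determinant.** For a set $T$ of arcs of $P$, put $\xi^T=\prod_{e\in T}\xi_e$. These functions on $U_P$ are linearly independent, since the $\xi_e$ are nonconstant functions of distinct coordinates.

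By (2), $\chi^\nu$ is the sum of the $\xi^T$ for which $\nu$ is the set of maximal elements of $T$. Hence, in any linear combination of normal lattice supercharacters of $U_P$, the coefficient of $\chi^\nu$ equals the coefficient of $\xi^\nu$. Each term of (1) for $\chi=\chi^\lambda$ is such a combination on its group [AT, Theorem 4.6].

The term indexed by $G$ is obtained from (2) by substituting $\xi_e=q-1$ for every arc $e$ that joins different blocks of $G$. It contains $\xi^\nu$, as a function on $U_P$, exactly when

- $R_G=P$ and $\nu\subseteq D_\lambda$;
- every arc of $\nu$ lies inside a block of $G$;
- no arc of $\lambda\setminus\nu$ lies inside a block of $G$.

Its contribution is then

$$(-1)^{\ell(G)}(q-1)^{|\lambda\setminus\nu|}\,q^{\#\{e\in D_\lambda\setminus\lambda\ :\ e\text{ joins different blocks of }G\}}.$$

As in Lemma 2.1, these conditions force (a) and $G=F^J$ with $J\subseteq\operatorname{Asc}F$. They also force (b). Condition (c) is necessary for a nonzero coefficient by Section 4. This proves the first assertion.

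Now assume that $(P,\nu)$ is admissible. Define $\Phi_0=1$ and

$$\Phi_k=\sum_{s\ge1}\ \sum_{0=j_0<\dots<j_s=k}(-1)^{k-s}w_{j_0j_1}\cdots w_{j_{s-1}j_s}\qquad(1\le k\le r).$$

Summing the contributions gives

$$c_{\lambda\nu}(q)=(-1)^r(q-1)^{|\lambda\setminus\nu|}q^{d_{0r}}\Phi_r\in\mathbb Z[q].$$

This is the alternating sum of [AT, Theorem 4.9], apart from a factor $-q^{|\lambda\cap\nu|}$ that is missing from the formula printed there. The sum $\Phi_r$ is the permutation expansion of the Hessenberg determinant in (7).

**Removing the signs.** Separating the last factor in $\Phi_k$ gives

$$\sum_{i=0}^k(-1)^{k-i}\Phi_i\,w_{ik}=0\qquad(1\le k\le r). \tag{14}$$

Define $\delta_0,\dots,\delta_r$ by $2^k\Phi_k=\delta_0+\dots+\delta_k$, so that $\delta_0=1$. Multiplying (14) by $2^k$ and substituting gives

$$\sum_{j=0}^k\delta_j\sum_{h=0}^{k-j}(-2)^hw_{k-h,k}=0.$$

The inner sum is $1$ for $j=k$. For $j<k$ it equals

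$$1-2+4z_2-8z_3+16z_4-\dots=-\beta_{jk}.$$

Thus $\delta_k=\sum_{j<k}\delta_j\beta_{jk}$. Iterating this recurrence and summing over $k\le r$ proves (7).

**Positivity.** Suppose $1\le i<k$ and $w_{i-1,k}\ne0$. Then $w_{ik}\ne0$ and $i$ is an ascent. By (c), some arc of $D_\lambda$ joins $F_i$ to $F_{i+1}$. This arc is not in $\lambda$, because $w_{i-1,k}\ne0$. So $d_{i-1,k}>d_{ik}$.

In (6), therefore, $z_1=1$, and for $h\ge1$ the number $z_{h+1}$ is either $0$ or $q^{-b}z_h$ for some integer $b\ge1$. After multiplication by $q^{d_{jk}}$, every bracket in (6) has one of the forms

$$0,\qquad q^a,\qquad q^a(q^b-2),\qquad q^a(q^b-4)\qquad(a\ge0,\ b\ge1).$$

Each of these is a polynomial in $q-4$ with nonnegative coefficients.

For every sequence in (7) we have $d_{j_0j_1}+\dots+d_{j_{s-1}j_s}\le d_{0r}$. Hence $(-1)^rc_{\lambda\nu}(q)$ has nonnegative coefficients as a polynomial in $q-4$. They are integers, because $c_{\lambda\nu}\in\mathbb Z[q]$.

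Finally, $\beta_{k-1,k}=1$. So the $r+1$ sequences $0<1<\dots<s$, for $0\le s\le r$, each contribute $1$ to the sum in (7). This gives $\Phi\ge(r+1)/2^r$ for $q\ge4$. Taking $q=4$ shows that the constant term is positive. ∎

## 6. Proof of Theorem D

Let $P=R$ be the chain $1<\dots<n$, with $n\ge3$, and take

$$\lambda=\{(i,i+2):1\le i\le n-2\},\qquad\nu=\emptyset.$$

Then $\chi^\nu$ is the trivial character, $F$ consists of $n$ singletons, and $D_\lambda\setminus\lambda$ consists of the arcs $(i,i+1)$. The pair $(P,\nu)$ is admissible.

We have $w_{k-2,k}=1/q$, and $w_{jk}=0$ for $k-j\ge3$. So (14) reads

$$\Phi_k=\Phi_{k-1}-q^{-1}\Phi_{k-2},\qquad\Phi_0=\Phi_1=1.$$

For $q=4\cos^2\alpha$ with $0<\alpha<\pi/2$, the solution is

$$\Phi_n=\frac{\sin((n+1)\alpha)}{(2\cos\alpha)^n\sin\alpha}.$$

*Part 3.* The coefficient $c_{\lambda\emptyset}$ vanishes at $q=4\cos^2(k\pi/(n+1))$ for $1\le k\le n/2$. As $n$ varies, these numbers are dense in $[0,4]$. At $q=4$ the recurrence gives $\Phi_n=(n+1)/2^n$.

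*Part 1.* The inequality $q\le4\cos^2(\pi/n)$ holds exactly when $q=2$ and $n\ge4$, or $q=3$ and $n\ge6$. We have $\Phi_4=-1/4$ at $q=2$, and $\Phi_6=-1/27$ at $q=3$. So (4) fails for $\chi^\lambda$ in the two smallest cases, with $\psi$ trivial.

To pass from $n$ to $n+1$, let $\bullet$ be the trivial character for a new one-point poset. The product $\chi^\lambda\cdot\bullet$ is a normal lattice supercharacter of a chain. Since the antipode reverses products,

$$S(\chi^\lambda\cdot\bullet)=-\bullet\cdot\,S(\chi^\lambda).$$

For trivial $\psi$ on a chain we have $\ell(\bullet\cdot\psi)=\ell(\psi)+1$, so the failure persists.

Now $\chi^\lambda$ is a positive combination of irreducible characters, and also of the supercharacters of any intermediate theory. In each case at least one of them violates (4).

*Part 2.* We have $\Phi_n=0$ for $(q,n)=(2,3)$ and $(q,n)=(3,5)$. Both pairs satisfy the hypothesis of Theorem A, so (4) holds for them.

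Write $\chi^\lambda$ as a positive combination of supercharacters $\chi$ of an intermediate theory. By (4), the trivial character of $U_R$ has coefficient zero in every $S(\chi)$. Yet each such $\chi$ satisfies both conditions of Theorem B, since $L_F$ is the trivial group and $D(\chi)=D_\lambda$ contains every arc $(i,i+1)$. ∎

## References

[ABT] M. Aguiar, N. Bergeron and N. Thiem, *Hopf monoids from class functions on unitriangular matrices*, arXiv:1203.1572.

[An] S. Andrews, *The Hopf monoid on nonnesting supercharacters of pattern groups*, J. Algebraic Combin. 42 (2015), 129–164.

[AT] F. Aliniaeifard and N. Thiem, *Pattern groups and a poset based Hopf monoid*, arXiv:1810.01826. Numbering and formulas refer to the October 2018 version.

[BB] C. Benedetti and N. Bergeron, *The antipode of linearized Hopf monoids*, Algebr. Comb. 2 (2019), 903–935.

[BBT] D. Baker-Jarvis, N. Bergeron and N. Thiem, *Antipode and primitive elements in the Hopf monoid of super characters*, arXiv:1302.0865.

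[DI] P. Diaconis and I. M. Isaacs, *Supercharacters and superclasses for algebra groups*, Trans. Amer. Math. Soc. 360 (2008), 2359–2392.

[DJ] J. Dymara and T. Januszkiewicz, *Cohomology of buildings and their automorphism groups*, Invent. Math. 150 (2002), 579–627.

[EJ] M. Ershov and A. Jaikin-Zapirain, *Property (T) for noncommutative universal lattices*, Invent. Math. 179 (2010), 303–347.

[GO] Z. Grinbaum-Reizis and I. Oppenheim, *Curvature criterion for vanishing of group cohomology*, arXiv:1912.05839.

[J] V. F. R. Jones, *Index for subfactors*, Invent. Math. 72 (1983), 1–25.

[K] M. Kassabov, *Subspace arrangements and property T*, Groups Geom. Dyn. 5 (2011), 445–477.

[LT] S. Lewis and N. Thiem, *Nonzero coefficients in restrictions and tensor products of supercharacters of $U_n(q)$*, arXiv:0912.1880.
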